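# BAYESIAN ANALYSIS IN MOMENT INEQUALITY MODELS WITH THIN OR SINGULAR IDENTIFIED REGIONS

Claude

*Autonomous unpublished manuscript*

This paper studies the limited information posterior of Liao and Jiang (2010) without requiring the identified region to have an interior. We give necessary and sufficient conditions for the posterior to contract at the rate $n^{-1/2}$ and for it to have a limit. Both conditions hold whenever the population moments are subanalytic, as polynomial and analytic moments are. The limit is then an explicit, possibly random, measure, and each ball centered in the identified region has posterior mass of exact order $n^{-\alpha}(\log n)^{j}$ for some $\alpha\ge0$ and integer $j$. We also construct a level set of the posterior density that estimates the identified region with no logarithmic loss and adapts to the unknown geometry. Lower bounds show that its rate is optimal and that the growth condition it uses cannot be dropped for any consistent estimator. An application to moment and model selection is given.

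## 1. Introduction.

**1.1. Formulation of the problems.** Consider observations $X_1,\dots,X_n$ distributed as $X$, a known vector of moment functions $m=(m_1,\dots,m_p)^T$, and a parameter space $\Theta\subset\mathbb R^d$. Write $\mu(\theta)=Em(X,\theta)$, and measure the violation of the inequalities $\mu(\theta)\ge0$ by

$$\rho(\theta)=\max_{j\le p}\max\{-\mu_j(\theta),0\},\qquad \Omega_t=\{\theta\in\Theta:\rho(\theta)\le t\}.$$

The *identified region* is $\Omega=\Omega_0$.

Liao and Jiang (2010), LJ hereafter, build a posterior for $\theta$ from the moment inequalities alone. Their main result, Theorem 3.1, assumes that $\Omega$ is connected and has a nonempty, dense interior. It shows that sets separated from $\Omega$ receive exponentially small posterior mass, while open subsets of $\Omega$ retain positive mass. They deduce that suitable level sets of the posterior density are consistent for $\Omega$.

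We ask three further questions. What does the posterior do when $\Omega$ is arbitrary? How fast does it contract? Can it be used to estimate $\Omega$ at the best possible rate?

**1.2. Some motivating examples.** The interior assumption fails in simple models.

EXAMPLE 1.1 (Interval regression). The inequalities are $EZ(Y_2-X^T\theta)\ge0$ and $EZ(X^T\theta-Y_1)\ge0$, with nonnegative instruments $Z$. If $Y_1=Y_2$ wherever one instrument is nonzero, then two inequalities combine into an equality. The region $\Omega$ is then typically a polytope of dimension less than $d$.

EXAMPLE 1.2 (Bounds on a product). Let $\Theta=[-1,1]^2$ and $m=(Y_2-\theta_1\theta_2,\ \theta_1\theta_2-Y_1)^T$, with $EY_1=EY_2=0$. Here $\Omega$ is the union of the two axes. We will see that the posterior collapses to the origin at a logarithmic speed, although all of $\Omega$ can be recovered from the posterior density at the rate $n^{-1/4}$.

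**1.3. Literature review and contributions of this paper.** The closest result on the posterior is due to Jiang (2016). He obtains its limit in total variation when $\Omega$ has positive prior probability and the set where an inequality binds has none. Section 6 of LJ reports polynomial lower bounds for a class of models with exact equalities. Chen, Christensen and Tamer (2018) derive the posterior law of a quasi-likelihood ratio by means of a local reduced form. For moment equalities, Andrews and Mikusheva (2022) obtain quasi-posterior limits driven by a Gaussian process. A different approach places the prior on an identified reduced form; see Moon and Schorfheide (2012), Kline and Tamer (2016) and Tamer and Walker (2026).

Limits of deterministic Gibbs measures go back to Hwang (1980). That sublevel volumes govern marginal likelihoods, with orders given by a power of $n$ times a power of $\log n$, is the central idea of singular learning theory [Watanabe (2009); see Wang and Yang (2026) for Gibbs posteriors]. We borrow that idea. Our setting differs because the restrictions are one-sided and the sampling noise does not vanish on $\Omega$.

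For set estimation, Chernozhukov, Hong and Tamer (2007), CHT hereafter, use level sets with a cut-off $\varepsilon_n\to\infty$. Under a linear error bound, their Hausdorff rate is $(\varepsilon_n/n)^{1/2}$. They reach $n^{-1/2}$ under an additional degeneracy condition; Kaido, Molinari and Stoye (2021) relate such assumptions to constraint qualifications. Voronin (2025) attains $n^{-1/2}$ without degeneracy for the value of a linear program.

Our contributions are the following.

1. We characterize the models in which the posterior contracts at the rate $n^{-1/2}$ (Theorem 3.2) and those in which it has a limit (Theorem 3.3).
2. We show that every subanalytic model has both properties, and we find the exact order of the posterior mass of every subanalytic set (Theorems 3.1 and 3.4). No interior, connectedness, rank or constraint qualification assumption is made. We allow a general prior on the bias parameter and an estimated weight matrix depending on $\theta$, two extensions that LJ leave open.
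3. We remove the factor $\varepsilon_n$ from the Hausdorff rate without degeneracy, for the whole region and for nonlinear models (Theorem 4.1). Theorem 4.2 gives the corresponding lower bounds.
4. We find the prior penalty needed for consistent selection when identified regions may be thin (Corollary 5.1).

Section 2 sets up the likelihood. Sections 3, 4 and 5 treat the posterior, set estimation and selection, and Section 6 is a discussion. All proofs are in Appendices A–D.

## 2. Moment inequality models.

**2.1. Limited information likelihood.** Let $\bar m(\theta)=n^{-1}\sum_i m(X_i,\theta)$ and $\mathbb G_n=\sqrt n(\bar m-\mu)$. Following Kim (2002) and LJ, introduce a bias parameter $\lambda\ge0$ with prior density $q(\lambda|\theta)$, and set

$$L_n(\theta)=\int_{[0,\infty)^p}\phi\big(\bar m(\theta)-\lambda;\,V_n(\theta)/n\big)\,q(\lambda|\theta)\,d\lambda. \tag{2.1}$$

Here $\phi(\cdot\,;\Sigma)$ is the $N(0,\Sigma)$ density. Given a prior $\Pi$ with density $\pi_0$, the posterior $\Pi_n$ has density proportional to $\pi_0L_n$. LJ take $V_n$ constant and $q$ exponential.

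ASSUMPTION 2.1. $\Theta$ is compact and is the closure of its interior, $\mu$ is continuous, and $\Omega\ne\emptyset$.

ASSUMPTION 2.2. The density $\pi_0$ is continuous on $\Theta$ and positive on $\Omega$. The density $q$ is jointly continuous, bounded and positive on $[0,\infty)^p\times\Theta$. Also $\sup_\theta\|V_n(\theta)-V(\theta)\|\to0$ in probability, where $V$ is continuous and positive definite.

ASSUMPTION 2.3. $\|\mathbb G_n\|_\infty=\sup_\theta\max_j|\mathbb G_{nj}(\theta)|=O_p(1)$.

For limit laws we use the following strengthening of Assumption 2.3.

ASSUMPTION 2.4. $\mathbb G_n\rightsquigarrow\mathbb G$ in $\ell^\infty(\Theta)^p$, where $\mathbb G$ has continuous paths.

The matrix $V$ need not be the variance of $\mathbb G$, which may be singular. We take $\bar m$ and $V_n$ to be Borel in $\theta$, and use outer probability where needed. The abbreviation w.p.a.1 means "with probability approaching one."

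**2.2. A general bound on the likelihood.** Let

$$\mathcal E=\Theta\times(-\infty,\infty]^p,\qquad r(h)=\max_j\max\{-h_j,0\}.$$

The space $\mathcal E$ is locally compact and Polish. The sets $\{r\le M\}$ are compact, and every compact set lies in one of them. Write $\Phi_V(x)=P\{N(0,V)\le x\}$, and let $\mu_+$ be the componentwise positive part of $\mu$. For a bounded function $\gamma:\Theta\to\mathbb R^p$, define

$$w_\gamma(\theta,h)=q(\mu_+(\theta)|\theta)\,\Phi_{V(\theta)}(h+\gamma(\theta)),\qquad (\theta,h)\in\mathcal E,$$

and put $W_n(\theta)=w_{\mathbb G_n}(\theta,\sqrt n\mu(\theta))$.

LEMMA 2.1. *Under Assumptions 2.1–2.3, there are constants $c_1,c_2>0$ and nonnegative variables $\Xi_n=O_p(1)$ such that, w.p.a.1, for all $\theta\in\Theta$,*

$$e^{-\Xi_n-c_2n\rho(\theta)^2}\le L_n(\theta)\le e^{\Xi_n-c_1n\rho(\theta)^2}. \tag{2.2}$$

*Moreover, $\sup_\theta|L_n-W_n|=o_p(1)$, and for a constant $C$,*

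$$w_\gamma(\theta,h)\le Ce^{C\|\gamma\|_\infty^2-c_1r(h)^2}. \tag{2.3}$$

*These statements also hold if $\Omega$ is empty.*

## 3. Posterior properties of moment inequality models.

**3.1. Rates of contraction.** We begin by identifying the exponent in LJ's bound outside $\Omega$. Let

$$Q(\theta)=\tfrac12\min_{\lambda\ge0}(\mu(\theta)-\lambda)^TV(\theta)^{-1}(\mu(\theta)-\lambda).$$

This function is continuous and vanishes exactly on $\Omega$.

THEOREM 3.1. *Suppose that Assumptions 2.1 and 2.2 hold and that $\sup_\theta\|\bar m-\mu\|=o_p(1)$. For every Borel set $B$ with $\Pi(B)>0$,*

$$n^{-1}\log\Pi_n(B)\to-\operatorname*{ess\,inf}_{B}Q\qquad\text{in probability},$$

*where the essential infimum is taken with respect to $\Pi$.*

The behavior near $\Omega$ depends on the function $F(t)=\Pi(\Omega_t)$, which is positive for $t>0$. We call $\Pi$ *doubling* if $\limsup_{t\downarrow0}F(2t)/F(t)<\infty$.

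THEOREM 3.2. *Under Assumptions 2.1–2.3, the following hold.*

1. *$\Pi_n(\rho>M_n/\sqrt n)\to0$ in probability for every $M_n\to\infty$ if and only if $\Pi$ is doubling.*
2. *If $\Pi$ is doubling, then*
$$\sup_{M\ge0}e^{c_1M^2/2}\,\Pi_n(\rho>M/\sqrt n)=O_p(1),$$
*and $\Pi_n$ is within $o_p(1)$ in total variation of the distribution with density proportional to $\pi_0W_n$.*
3. *If $\Theta$ is convex and $\mu$ is Lipschitz, then $\Pi_n(\rho>C\sqrt{\log n/n})\to0$ in probability for some $C$.*
4. *There is a model as in part 3 in which, for some $c>0$, $\Pi_n(\rho<c\sqrt{\log n/n})\to0$ in probability along a subsequence. There is also a model with $\mu\in C^\infty$ and a uniform prior that is not doubling.*

**3.2. The limiting posterior.** For a finite measure $\Lambda$ on $\Theta$, let $\Lambda^{(t)}$ be its image in $\mathcal E$ under $\theta\mapsto(\theta,\mu(\theta)/t)$.

DEFINITION 3.1. A nonzero Radon measure $\nu$ on $\mathcal E$ is a *tangent measure* of $\Lambda$, with scale $\kappa_n>0$, if

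$$\kappa_n^{-1}\int f\,d\Lambda^{(1/\sqrt n)}\to\int f\,d\nu$$

for all continuous $f$ with compact support.

This is a nonrandom condition of regular variation type. Any tangent measure is carried by $\{\theta\in\Omega\}$. Let $\Pi_n^*$ be the posterior distribution of $(\theta,\sqrt n\mu(\theta))$. We view it as a random element of the probability measures on $\mathcal E$, with the weak topology.

THEOREM 3.3. *Under Assumptions 2.1, 2.2 and 2.4, the pair $(\mathbb G_n,\Pi_n^*)$ converges in distribution if and only if $\Pi$ has a tangent measure $\nu$. In that case $\Pi$ is doubling and, jointly with $\mathbb G_n\rightsquigarrow\mathbb G$,*

$$\Pi_n^*\rightsquigarrow\frac{w_{\mathbb G}(\theta,h)\,\nu(d\theta,dh)}{\int w_{\mathbb G}\,d\nu},\qquad \kappa_n^{-1}\int L_n\,d\Pi\rightsquigarrow\int w_{\mathbb G}\,d\nu\in(0,\infty). \tag{3.1}$$

By Theorem 3.2, smoothness of $\mu$ does not guarantee a limit. Analyticity does. We use *subanalytic* to mean globally subanalytic, that is, definable in the real field with restricted analytic functions [van den Dries and Miller (1996)]. The class contains all semialgebraic sets and functions, and all functions analytic on a neighborhood of a compact subanalytic domain. It is closed under algebraic operations, composition, finite maxima and minima, and suprema over subanalytic sets.

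THEOREM 3.4. *Suppose that Assumptions 2.1, 2.2 and 2.4 hold and that $\Theta$ and $\mu$ are subanalytic.*

1. *The prior has a tangent measure $\nu$ with scale $n^{-a/2}(\log n)^b$, where $a\ge0$ is rational and $b\ge0$ is an integer. Hence the posterior contracts as in part 2 of Theorem 3.2, and (3.1) holds. We have $a=0$ if and only if $\Omega$ has an interior point, and then $b=0$.*
2. *Let $B\subset\Theta$ be subanalytic with $\Pi(B)>0$. If $\Pi(B\cap\Omega_t)=0$ for some $t>0$, then the limit in Theorem 3.1 is strictly negative. Otherwise $1_B\Pi$ has a tangent measure $\nu_B$ with scale $n^{-a_B/2}(\log n)^{b_B}$, and*
$$n^{(a_B-a)/2}(\log n)^{b-b_B}\,\Pi_n(B)\rightsquigarrow\frac{\int w_{\mathbb G}\,d\nu_B}{\int w_{\mathbb G}\,d\nu}\in(0,\infty).$$
*The exponents are determined by $\operatorname{vol}(B\cap\Omega_t)\sim c\,t^{a_B}|\log t|^{b_B}$ as $t\downarrow0$.*

The second alternative in part 2 covers every ball centered at a point of $\Omega$, intersected with $\Theta$. Only the population moments need to be subanalytic, so the sample moments may be discontinuous.

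EXAMPLE 3.1 (Regions of positive probability). Let $\Pi(\Omega)>0$, with $\mu$ merely continuous. Put $h_j(\theta)=\infty$ if $\mu_j(\theta)>0$ and $h_j(\theta)=0$ otherwise. By dominated convergence, the image of $1_\Omega\Pi$ under $\theta\mapsto(\theta,h(\theta))$ is a tangent measure with scale 1. If $\Pi(\mu_j=0)=0$ for all $j$, then part 2 of Theorem 3.2 gives the total variation limit proportional to $1_\Omega\pi_0(\theta)q(\mu(\theta)|\theta)$. This is the case treated by Jiang (2016).

EXAMPLE 3.2 (Example 1.1 continued). Let $\mu(\theta)=\mu(0)+A\theta$, and let $\Omega$ be a polytope of dimension $d_0<d$ in the interior of $\Theta$. Let $J$ index the moments that vanish identically on $\Omega$. Write $\theta=y+tu$, with $y$ in the affine hull of $\Omega$ and $u$ orthogonal to that hull. Then:

- $d\theta=t^{d-d_0}dy\,du$ and $\mu_J(\theta)/t=A_Ju$;
- the other components of $\mu(\theta)/t$ tend to $\infty$ if $y$ is in the relative interior of $\Omega$, and one of them tends to $-\infty$ if $y\notin\Omega$;
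- $u$ is bounded on $\{\rho\le Mt\}$, by the error bound of Hoffman (1952).

Dominated convergence gives a tangent measure with scale $n^{-(d-d_0)/2}$. The limiting posterior of $\theta$ has density on $\Omega$ proportional to

$$\pi_0(y)\,q(\mu(y)|y)\int\Phi_{V_{JJ}(y)}\big(A_Ju+\mathbb G_J(y)\big)\,du.$$

Unlike Jiang's limit, this can depend on the weight matrix and on the sampling noise.

EXAMPLE 3.3 (Example 1.2 continued). With a uniform prior, $F(t)=t(1+|\log t|)$ for $t\le1$, so $a=b=1$. If $B$ is the complement of a small ball around the origin, or a small ball around any other point of $\Omega$, then $a_B=1$ and $b_B=0$. Thus $(\log n)\Pi_n(B)$ has a positive finite limit in distribution, and the posterior converges to a point mass at the origin.

## 4. Posterior set estimation.

**4.1. An adaptive level set.** Example 3.3 shows that the posterior mass can miss most of $\Omega$. The logarithm of the posterior density still locates all of it. Let $g:\Theta\to\mathbb R^l$ be continuous; the identity map gives the estimation of $\Omega$ itself. The difficulty of estimating $g(\Omega)$ is measured by

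$$\omega(t)=d_H(g(\Omega_t),g(\Omega))=\sup_{\theta\in\Omega_t}\operatorname{dist}(g(\theta),g(\Omega)),$$

where $d_H$ is the Hausdorff distance. By compactness, $\omega(t)\to0$ as $t\downarrow0$.

Define

$$\ell_n(\theta)=\sup_{\theta'}\log(\pi_0L_n)(\theta')-\log(\pi_0L_n)(\theta).$$

LJ use the set $\{\ell_n\le\varepsilon_n\}$, where $\varepsilon_n\to\infty$ and $\varepsilon_n/n\to0$. The error of its image under $g$ is at least $\omega(c\sqrt{\varepsilon_n/n})$ w.p.a.1, by (C.1) below. We keep $\varepsilon_n$ only as a cap, and let the data choose the cut-off.

Let $N_n$ be the largest integer with $(N_n+1)!\le\varepsilon_n$, and put $S_i=g(\{\ell_n\le i!\})$ for $i\ge1$. For a slack $\eta_n\ge0$, whose default value is zero, define

$$\hat\imath=\min\big\{i\le N_n:\ d_H(S_i,S_j)\le d_H(S_j,S_{j+1})+j!\,\eta_n\ \text{ for all } i\le j\le N_n\big\}. \tag{4.1}$$

The minimum exists because $i=N_n$ qualifies. Our estimator is $\hat S_n=S_{\hat\imath}$.

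The pairwise comparisons follow Lepski (1990); see Singh, Scott and Nowak (2009) for adaptive estimation of density level sets. Using the next increment as the tolerance is in the spirit of the quasi-optimality rule for inverse problems [Bauer and Reiß (2008)]. It spares us any knowledge of $\omega$.

ASSUMPTION 4.1. There are $K>1$ and $t_0>0$ such that $\omega(Kt)\ge2\omega(t)$ for $0<t\le t_0$.

THEOREM 4.1. *Let Assumptions 2.1–2.3 hold, and take $\eta_n=0$ in parts 1–3.*

1. *For some $C$, $d_H(\hat S_n,g(\Omega))\le\omega(C\sqrt{\varepsilon_n/n})$ w.p.a.1. In particular, $\hat S_n$ is consistent.*
2. *Under Assumption 4.1, there are $T_n=O_p(1)$ such that, w.p.a.1,*
$$d_H(\hat S_n,g(\Omega))\le\omega(T_n/\sqrt n).$$
3. *Let $\Theta$, $\mu$ and $g$ be subanalytic. Then either $\omega$ vanishes near zero and the error is zero w.p.a.1, or $\omega(t)\sim ct^\beta$ for some rational $\beta>0$ and*
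$$d_H(\hat S_n,g(\Omega))=O_p(n^{-\beta/2}).$$
4. *If only $\omega(t)=O(t^\beta)$ is assumed, with $\beta\in(0,1]$ known, then $\eta_n=n^{-\beta/2}$ gives $d_H(\hat S_n,g(\Omega))=O_p(n^{-\beta/2})$.*

In part 3 the estimator does not use $\beta$. Part 4 with $\beta=1$ gives the rate $n^{-1/2}$ under a linear error bound alone. In Example 1.2, with $g$ the identity, $\omega(t)=\sqrt t$ for small $t$, so the rate is $n^{-1/4}$.

**4.2. Optimality.** The next theorem shows that $\omega(n^{-1/2})$ is the right benchmark. It also shows that no consistent estimator reaches this benchmark in every continuous model.

THEOREM 4.2. *Let the data be i.i.d.*

1. *Suppose that some bounded function $s$ satisfies $Es(X)=0$ and $E[s(X)m_j(X,\theta)]\ge1$ for all $j$ and $\theta$. Let $P$ be the law of $X$, and let $dP_n=(1+s/\sqrt n)\,dP$. Then every set estimator $\tilde S_n$ satisfies*
$$\liminf_{n\to\infty}\max_{P'\in\{P,P_n\}}P'\Big\{d_H\big(\tilde S_n,g(\Omega(P'))\big)\ge\tfrac12\omega(n^{-1/2})\Big\}\ge\tfrac14e^{-Es^2}.$$
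2. *Let $\Theta=[0,1]$, let $g$ be the identity, and let $m(X,\theta)=Y1\{U\le\theta\}$. Here $U$ is uniform on $[0,1]$, $Y$ given $U$ is $N(f(U),1)$, and $|f|\le1$. If $\tilde\Omega_n$ is Hausdorff consistent for every such $f$, then there are an $f$ and a sequence $n_j\to\infty$ such that, for every $M>0$,*
$$P_f\big\{d_H(\tilde\Omega_{n_j},\Omega)>M\omega(M/\sqrt{n_j})\big\}\to1.$$

REMARK 4.1. A function $s$ as in part 1 exists, for instance, when $m(X,\theta)=X+\mu(\theta)$ and $X$ has mean zero and nonsingular variance. If $\sup_\theta E\|m(X,\theta)\|<\infty$, then $\Omega\subset\Omega(P_n)\subset\Omega_{C/\sqrt n}$. By contiguity, part 2 of Theorem 4.1 then also holds under $P_n$, up to a factor of two. The upper and lower bounds therefore match over the same pair of distributions.

The model in part 2 satisfies Assumptions 2.1 and 2.4, and its $\mu$ is Lipschitz. So Assumption 4.1 cannot simply be deleted from Theorem 4.1, whatever consistent estimator is used.

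## 5. Moment and model selection.

A candidate $s$ selects $p_s$ inequalities and $d_s\le d$ free coordinates, and sets the other coordinates to zero. It is *true* if its identified region is nonempty. LJ's first approach assigns it a prior probability proportional to $n^{\alpha(p_s-d_s)}$ and maximizes

$$n^{\alpha(p_s-d_s)}\int L_{n,s}\,d\Pi_s.$$

They prove consistency when every true candidate has an identified region of positive prior probability. That requirement can be removed, provided $\alpha$ is large enough.

COROLLARY 5.1. *Suppose that each of finitely many candidates satisfies Assumptions 2.1–2.3 in its free coordinates, except that its region may be empty. Suppose also that the parameter spaces are convex, the population moments are Lipschitz, and some candidate is true.*

*If $\alpha>d/2$, then w.p.a.1 the selected candidate is true and maximizes $p_s-d_s$ among the true candidates. For each $\alpha<d/2$, this conclusion fails in some such model.*

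## 6. Discussion.

Without an interior, the posterior favors those parts of $\Omega$ near which the sets $\Omega_t$ are thickest, and sampling noise can affect its limit. Posterior draws can then give a misleading picture of the identified region. The level sets of the density remain reliable.

Our results are pointwise in the distribution of the data, and we make no claim about frequentist coverage of credible sets. The rates use a root-$n$ bound on the sample moments, which is stronger than the uniform law of large numbers used by LJ. The lower bound in part 1 of Theorem 4.2 requires that all inequalities can be relaxed at once, which excludes equalities imposed by construction. We have not studied the finite-sample behavior of (4.1). The proof of parts 1–3 of Theorem 4.1 works with any increasing grid of cut-offs whose successive ratios tend to infinity, and a grid finer than $i!$ may be preferable in practice.

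## APPENDIX A: PROOFS FOR SECTION 2

**A.1. Proof of Lemma 2.1.** Choose $0<\underline\sigma<\bar\sigma$ such that the eigenvalues of every $V(\theta)$ lie strictly between them. W.p.a.1 the same holds for $V_n$, and $\xi=\|\mathbb G_n\|_\infty\le\sqrt n$. We work on this event. With $Z\sim N(0,V_n(\theta))$,

$$L_n(\theta)=E_Z\big[q(\bar m(\theta)+Z/\sqrt n\,|\theta)\,1\{Z\ge-\sqrt n\,\bar m(\theta)\}\big]. \tag{A.1}$$

Put $x=\sqrt n\rho(\theta)$. If $x>\xi$, the indicator forces $Z_j\ge x-\xi$ for an index $j$ attaining $\rho(\theta)$. Since $(x-\xi)_+^2\ge x^2/2-\xi^2$, in all cases

$$L_n(\theta)\le(\sup q)\,e^{-(x-\xi)_+^2/(2\bar\sigma)}\le(\sup q)\,e^{\xi^2/(2\bar\sigma)-x^2/(4\bar\sigma)}.$$

This is the upper bound in (2.2), with $c_1=1/(4\bar\sigma)$. The same argument proves (2.3).

For the lower bound, restrict $Z$ to the cube $[x+\xi,x+\xi+1]^p$. There the indicator equals one, and the argument of $q$ stays in a fixed compact set. Hence

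$$L_n(\theta)\ge c\,e^{-p(x+\xi+1)^2/(2\underline\sigma)}\ge c\,e^{-p(\xi+1)^2/\underline\sigma-px^2/\underline\sigma}.$$

Thus (2.2) holds with $c_2=p/\underline\sigma$ and $\Xi_n=C(1+\xi^2)$.

Finally, when the indicator in (A.1) is one, $\lambda=\bar m+Z/\sqrt n$ is nonnegative. Therefore

$$\|\lambda-\mu_+\|\le\|\lambda-\mu\|\le(\sqrt p\,\xi+\|Z\|)/\sqrt n.$$

Since $q$ is bounded and uniformly continuous on compact sets, $L_n=q(\mu_+|\theta)\Phi_{V_n}(\sqrt n\,\bar m)+o_p(1)$ uniformly in $\theta$. We may replace $V_n$ by $V$, because the total variation distance between the two normal laws is uniformly $o_p(1)$. □

## APPENDIX B: PROOFS FOR SECTION 3

**B.1. Proof of Theorem 3.1.** Define $Q_n$ as $Q$, with $\bar m$ and $V_n$ in place of $\mu$ and $V$. W.p.a.1 the minimizers $\lambda_n^*(\theta)$ lie in a fixed bounded set, and so $\sup_\theta|Q_n-Q|=o_p(1)$.

Since $q$ integrates to one, $L_n\le Cn^{p/2}e^{-nQ_n}$. On the cube $\lambda_n^*+[0,1/n]^p$, the exponent in (2.1) changes by $O(1)$ and $q$ is bounded below. Hence $L_n\ge cn^{-p/2}e^{-nQ_n}$. It follows that

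$$\sup_\theta|n^{-1}\log L_n+Q|=o_p(1).$$

By the convergence of $L^n$ norms to the $L^\infty$ norm, $n^{-1}\log\int_Be^{-nQ}d\Pi\to-\operatorname{ess\,inf}_BQ$. For $B=\Theta$ the limit is zero, since $\Pi$ charges every neighborhood of a point of $\Omega$. Taking the ratio of the two integrals gives the result. □

**B.2. Two lemmas.** For a finite measure $\Lambda$ on $\Theta$, let $F_\Lambda(t)=\Lambda(\Omega_t)$. Call $\Lambda$ doubling if $F_\Lambda$ is positive on $(0,\infty)$ and $\limsup_{t\downarrow0}F_\Lambda(2t)/F_\Lambda(t)<\infty$.

LEMMA B.1. *If, for some $M,C>0$ and all large $n$,*

$$0<F_\Lambda(3M/\sqrt n)\le CF_\Lambda(M/\sqrt n), \tag{B.1}$$

*then $\Lambda$ is doubling. If $\Lambda$ is doubling, then for each $c>0$,*

$$\int e^{-cn\rho^2}d\Lambda=O(F_\Lambda(n^{-1/2})), \tag{B.2}$$

*and under Assumptions 2.1–2.3,*

$$\int|L_n-W_n|\,d\Lambda=o_p(F_\Lambda(n^{-1/2})). \tag{B.3}$$

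PROOF. For small $t$, choose $n$ with $M/\sqrt n\le t\le3M/(2\sqrt n)$. Then (B.1) gives $F_\Lambda(2t)\le CF_\Lambda(t)$.

If $\Lambda$ is doubling, this inequality holds for all $t>0$ after enlarging $C$. Iterating it gives $F_\Lambda(kt)\le Ck^AF_\Lambda(t)$ for some $A$ and all $k\ge1$. The integral in (B.2) is at most $\sum_{k\ge1}e^{-c(k-1)^2}F_\Lambda(k/\sqrt n)$, which proves (B.2).

By Lemma 2.1, $|L_n-W_n|$ is uniformly $o_p(1)$, and it is also at most $O_p(1)e^{-c_1n\rho^2}$. The geometric mean of these bounds is $o_p(1)e^{-c_1n\rho^2/2}$. Now (B.3) follows from (B.2). □

LEMMA B.2. *Let $\nu_n=\Lambda^{(1/\sqrt n)}/\kappa_n$.*

1. *If $\Lambda$ has a tangent measure with scale $\kappa_n$, then $\Lambda$ is doubling and $\kappa_n\asymp F_\Lambda(n^{-1/2})$.*
2. *Suppose that $\Lambda$ is doubling, $\kappa_n\asymp F_\Lambda(n^{-1/2})$, and $\nu_n\to\nu\ne0$ vaguely along a subsequence. Let bounded Borel functions $\gamma_n$ converge uniformly to a continuous $\gamma$. Then $0<\int w_\gamma\,d\nu<\infty$ and, along the subsequence, for every bounded continuous $f$,*
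$$\int fw_{\gamma_n}\,d\nu_n\to\int fw_\gamma\,d\nu.$$

PROOF. 1. Choose $M\ge1$ with $\nu(r<M)>0$. The set $\{r<M\}$ is open and $\{r\le3M\}$ is compact, so

$$\liminf_n\frac{F_\Lambda(M/\sqrt n)}{\kappa_n}>0,\qquad\limsup_n\frac{F_\Lambda(3M/\sqrt n)}{\kappa_n}<\infty.$$

Thus (B.1) holds, and both claims follow.

2. By (B.2), $\sup_n\int e^{-c_1r^2/2}d\nu_n<\infty$. The same bound holds for $\nu$, by lower semicontinuity. By (2.3), the integrals of $w_{\gamma_n}$ and $w_\gamma$ over $\{r>M\}$ are therefore at most $Ce^{-c_1M^2/2}$, under each $\nu_n$ and under $\nu$.

The function $w_\gamma$ is continuous and positive on $\mathcal E$. Also $\sup|w_{\gamma_n}-w_\gamma|\le C\|\gamma_n-\gamma\|_\infty$, because the marginal normal densities are bounded. Multiply $f$ by a continuous cut-off that equals one on $\{r\le M\}$ and zero on $\{r\ge M+1\}$. Apply vague convergence, and then let $M\to\infty$. □

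**B.3. Proof of Theorem 3.2.** By (2.2), w.p.a.1,

$$\int L_n\,d\Pi\ge e^{-\Xi_n-c_2}F(n^{-1/2}). \tag{B.4}$$

*Part 2.* If $\Pi$ is doubling, then (2.2), (B.2) and (B.4) give, simultaneously for all $M\ge0$,

$$\Pi_n(\rho>M/\sqrt n)\le e^{2\Xi_n+c_2}e^{-c_1M^2/2}\,\frac{\int e^{-c_1n\rho^2/2}d\Pi}{F(n^{-1/2})}=O_p(1)e^{-c_1M^2/2}.$$

The $L^1$ distance between the two normalized densities is at most $2\int|L_n-W_n|\,d\Pi/\int L_n\,d\Pi$. This is $o_p(1)$ by (B.3) and (B.4).

*Part 1.* Sufficiency follows from part 2. Conversely, suppose that contraction holds for every $M_n\to\infty$. A diagonal argument gives an $M$ such that, for all large $n$, $\Pi_n(\rho>M/\sqrt n)\le1/2$ with probability greater than $2/3$. For a large constant $H$, (2.2) holds with $\Xi_n\le H$ with probability greater than $2/3$. The two events intersect, and on their intersection,

$$\begin{aligned}e^{-H-9c_2M^2}\big\{F(3M/\sqrt n)-F(M/\sqrt n)\big\}&\le\int_{\rho>M/\sqrt n}L_n\,d\Pi\\&\le\int_{\rho\le M/\sqrt n}L_n\,d\Pi\le e^HF(M/\sqrt n).\end{aligned}$$

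The outer terms are nonrandom, so (B.1) holds.

*Part 3.* Fix $\theta_0\in\Omega$. For small $t$, the set $\Omega_t$ contains $\theta_0+ct(\Theta-\theta_0)$, on which $\pi_0$ is bounded below. Hence

$$F(t)\ge c't^d. \tag{B.5}$$

By (2.2) and (B.4), $\Pi_n(\rho>C\sqrt{\log n/n})=O_p(n^{d/2-c_1C^2})$. This tends to zero for large $C$.

*Part 4.* Take $\Theta=[0,1]$, a uniform prior, and $m(X,\theta)=X-\rho(\theta)$ with $X\sim N(0,1)$. Let $\chi$ be smooth and nondecreasing, equal to 0 on $(-\infty,1]$ and to 1 on $[2,\infty)$. For a positive summable sequence $t_j$, put

$$x_j=2^{-2^j},\qquad\rho(\theta)=\sum_{j\ge1}t_j\chi(\theta/x_j),\qquad s_j=\sum_{i\ge j}t_i.$$

The function $\rho$ is nondecreasing and equals $s_j$ on $[2x_j,x_{j-1}]$. So for $j\ge2$,

$$\Pi(\rho<s_j)\le2x_j,\qquad\Pi(\rho=s_j)\ge\sqrt{x_j}/2.$$

In particular, $F(s_j)/F(s_j/2)\to\infty$. If $t_j=x_j^{\,j}$, every differentiated series converges uniformly, and $\rho\in C^\infty$.

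If $t_j=x_j$, then $\rho$ is Lipschitz, because the derivatives of the summands are uniformly bounded and have disjoint supports. Also $s_j\asymp x_j$. Let $n_j=\lfloor\log(1/x_j)/(4c_2s_j^2)\rfloor$, so that $s_j\asymp\sqrt{\log n_j/n_j}$. By (2.2), w.p.a.1,

$$\Pi_{n_j}(\rho<s_j)\le4e^{2\Xi_{n_j}}x_j^{1/2}e^{c_2n_js_j^2}\le4e^{2\Xi_{n_j}}x_j^{1/4}=o_p(1).\qquad\square$$

**B.4. Proof of Theorem 3.3.** We use the extended continuous mapping theorem [van der Vaart and Wellner (1996), Theorem 1.11.1]. It says that $T_n(\mathbb G_n)\rightsquigarrow T(\mathbb G)$ if $T_n(\gamma_n)\to T(\gamma)$ whenever $\gamma_n\to\gamma$ and $\gamma$ lies in a separable set carrying $\mathbb G$. Here that set is $C(\Theta)^p$.

*Sufficiency.* Let $T_n(\gamma)$ consist of $\gamma$, the integral $\int w_\gamma\,d\nu_n$, and the normalized measure $w_\gamma\nu_n/\int w_\gamma\,d\nu_n$. Lemma B.2 verifies the hypothesis of the mapping theorem. This proves (3.1) with $W_n$ in place of $L_n$. By (B.3) and part 2 of Theorem 3.2, the replacement is negligible.

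*Necessity.* Suppose that $(\mathbb G_n,\Pi_n^*)$ converges, and let $\Pi^*$ be the limit of the second component. The set of probability measures that give mass at least $\delta$ to the closed set $\{r\ge M\}$ is closed. Hence

$$\limsup_nP\{\Pi_n^*(r\ge M)\ge\delta\}\le P\{\Pi^*(r\ge M)\ge\delta\},$$

and the right side tends to zero as $M\to\infty$. By part 1 of Theorem 3.2, $\Pi$ is doubling.

Put $\kappa_n=\int(2-r)_+\,d\Pi^{(1/\sqrt n)}$, which is of exact order $F(n^{-1/2})$. The measures $\nu_n=\Pi^{(1/\sqrt n)}/\kappa_n$ are uniformly bounded on each compact set, so they are vaguely relatively compact. Every limit point $\nu$ satisfies $\int(2-r)_+\,d\nu=1$.

Let $\nu$ and $\nu'$ be two limit points, and write $\Psi_\nu(\gamma)=w_\gamma\nu/\int w_\gamma\,d\nu$. The sufficiency argument, applied along subsequences, shows that $(\mathbb G,\Psi_\nu(\mathbb G))$ and $(\mathbb G,\Psi_{\nu'}(\mathbb G))$ have the same law. Since $\Psi_\nu$ is continuous on $C(\Theta)^p$, its graph is closed, and so $\Psi_{\nu'}(\mathbb G)=\Psi_\nu(\mathbb G)$ almost surely. As $w_\gamma>0$, the measures $\nu$ and $\nu'$ are proportional. The normalization makes them equal. Therefore $\nu_n$ converges. □

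**B.5. Proof of Theorem 3.4.** We use two published facts.

(F1) If $Y\subset\mathbb R\times\mathbb R^d$ is subanalytic and has bounded fibers $Y_t$, then $t\mapsto\operatorname{vol}(Y_t)$ is a finite sum of finite products of subanalytic functions and logarithms of positive subanalytic functions [Comte, Lion and Rolin (2000); see also Cluckers and Miller (2011)].

(F2) For small $t>0$, a subanalytic function of $t$ is either identically zero or of the form $t^{k/N}u(t^{1/N})$. Here $k$ and $N\ge1$ are integers, $u$ is analytic at zero, and $u(0)\ne0$ [van den Dries (1986)].

By (F2), the logarithm of a positive subanalytic function equals $(k/N)\log t$ plus an analytic function of $t^{1/N}$. The volume in (F1) can therefore be written, for small $t>0$, as a finite sum $\sum_i(\log t)^if_i(t^{1/N})$, with each $f_i$ meromorphic at zero. Taking the leading term, we obtain

$$\operatorname{vol}(Y_t)\equiv0\ \text{ near zero},\qquad\text{or}\qquad\operatorname{vol}(Y_t)\sim c\,t^{a'}|\log t|^{b'}, \tag{B.6}$$

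with $c>0$, $a'$ rational and $b'$ a nonnegative integer.

Let $B$ be as in part 2. If $\Pi(B\cap\Omega_t)=0$ for some $t>0$, then $Q\ge t^2/(2\bar\sigma)$ for $\Pi$-almost every point of $B$, and Theorem 3.1 applies.

Otherwise, (B.6) gives $\operatorname{vol}(B\cap\Omega_t)\sim c\,k(t)$, where $k(t)=t^{a_B}|\log t|^{b_B}$. Since this volume is bounded, $a_B\ge0$, and $b_B=0$ if $a_B=0$.

Let $\Lambda$ be Lebesgue measure on $B$. Call a set a *box* if it is the intersection of $\mathcal E$ with a product of intervals. For a box $R\subset\{r\le M\}$, the family

$$Y_t=\{\theta\in B:(\theta,\mu(\theta)/t)\in R\},\qquad t>0,$$

is subanalytic. By (B.6), $\Lambda^{(t)}(R)/k(t)$ has a limit in $[0,\infty]$ as $t\downarrow0$. The limit is finite, because

$$\Lambda^{(t)}(R)\le\Lambda^{(t)}(r\le M)=\operatorname{vol}(B\cap\Omega_{Mt})\sim cM^{a_B}k(t). \tag{B.7}$$

A continuous function $f$ supported in $\{r\le M\}$ is a uniform limit of finite linear combinations of indicators of such boxes. By (B.7), $\int f\,d\Lambda^{(t)}/k(t)$ therefore converges. The Riesz representation theorem gives a vague limit $\nu_0$ of $\Lambda^{(t)}/k(t)$.

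This limit is nonzero, since $\nu_0(r\le1)\ge c$ by compactness. It is carried by $\{\theta\in\Omega\}$, where $\pi_0$ is positive. As $\pi_0$ is continuous, $1_B\Pi$ has the tangent measure $\nu_B=2^{-b_B}\pi_0\nu_0$, with scale $n^{-a_B/2}(\log n)^{b_B}$.

Taking $B=\Theta$ proves the first assertion of part 1. We have $a=0$ exactly when $\operatorname{vol}(\Omega)>0$. By cell decomposition, a subanalytic set has positive volume exactly when it has an interior point.

For part 2, apply Lemma B.2 and (B.3) to both $1_B\Pi$ and $\Pi$. The extended continuous mapping theorem gives the joint convergence of the two rescaled integrals of $L_n$. Both limits are positive and finite, and their ratio is the stated limit. □

## APPENDIX C: PROOFS FOR SECTION 4

**C.1. Proof of Theorem 4.1.** The density $\pi_0$ is bounded on $\Theta$, and it is bounded below on some $\Omega_{t_1}$ with $t_1>0$. Since $\Omega\ne\emptyset$, (2.2) gives $\sup_\theta\log(\pi_0L_n)=O_p(1)$. Thus there are $H_n=O_p(1)$ such that, w.p.a.1,

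$$\ell_n\ge c_1n\rho^2-H_n\ \text{ on }\Theta,\qquad\ell_n\le c_2n\rho^2+H_n\ \text{ on }\Omega_{t_1}.$$

For large $n$ and every $x$ with $2H_n\le x\le\varepsilon_n$, it follows that

$$\Omega_{\sqrt{x/(2c_2n)}}\subset\{\ell_n\le x\}\subset\Omega_{\sqrt{2x/(c_1n)}}. \tag{C.1}$$

Write $u_j=\sqrt{j!/(2c_2n)}$, $v_j=\sqrt{2\,j!/(c_1n)}$ and $D_j=d_H(S_j,g(\Omega))$. Fix a constant $i_*$, to be chosen below, and let $i_0$ be the least $i\ge i_*$ with $i!\ge2H_n$. Then $i_0=O_p(1)$, so $i_0\le N_n$ w.p.a.1. For $i_0\le j\le N_n+1$, (C.1) gives

$$g(\Omega)\subset S_j,\qquad\omega(u_j)\le D_j\le\omega(v_j). \tag{C.2}$$

The sets $S_j$ increase with $j$. Hence, in the same range, $D_j$ is nondecreasing and

$$d_H(S_{i_0},S_j)\le D_j. \tag{C.3}$$

We claim that

$$\hat\imath\le i_0\quad\Longrightarrow\quad d_H(\hat S_n,g(\Omega))\le\omega(v_{i_0+1})+i_0!\,\eta_n. \tag{C.4}$$

Indeed, $\hat S_n\subset S_{i_0}$, so every point of $\hat S_n$ is within $D_{i_0}$ of $g(\Omega)$. In the other direction, $g(\Omega)\subset S_{i_0}$. Using (4.1) with $j=i_0$, and then (C.3), each point of $g(\Omega)$ has distance from $\hat S_n$ at most

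$$d_H(S_{\hat\imath},S_{i_0})\le d_H(S_{i_0},S_{i_0+1})+i_0!\,\eta_n\le D_{i_0+1}+i_0!\,\eta_n.$$

This proves (C.4).

*Part 1.* Use (C.4) if $\hat\imath\le i_0$, and (C.2) otherwise. In both cases the error is at most $\omega(v_{N_n+1})\le\omega(\sqrt{2\varepsilon_n/(c_1n)})$.

*Part 2.* We have $u_{j+1}/v_j=\sqrt{(j+1)c_1/(4c_2)}$. Choose $i_*$ so that this ratio is at least $K$ for $j\ge i_*$. For large $n$, $v_j\le t_0$ for all $j\le N_n$. So, for $i_0\le j\le N_n$,

$$D_{j+1}\ge\omega(u_{j+1})\ge\omega(Kv_j)\ge2\omega(v_j)\ge2D_j.$$

By (C.3) and the triangle inequality,

$$d_H(S_{i_0},S_j)\le D_j\le D_{j+1}-D_j\le d_H(S_j,S_{j+1}).$$

Thus $i_0$ qualifies in (4.1), and $\hat\imath\le i_0$. Now (C.4) gives the result with $T_n=\sqrt{2(i_0+1)!/c_1}$.

*Part 3.* The function $\omega$ is subanalytic and tends to zero at zero. By (F2), it either vanishes near zero or is asymptotic to $ct^\beta$ with $\beta>0$ rational. Assumption 4.1 holds in both cases, so part 2 applies.

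*Part 4.* For $i_*$ large and $i_0\le j\le N_n$, (C.2) gives

$$D_j\le C(2\,j!/c_1)^{\beta/2}n^{-\beta/2}\le j!\,\eta_n.$$

By (C.3), $i_0$ again qualifies in (4.1). The bound in (C.4) is $O_p(n^{-\beta/2})$. □

**C.2. Proof of Theorem 4.2.** *Part 1.* Under $P_n$, each population moment is at least $\mu_j+n^{-1/2}$. Hence $\Omega(P_n)\supset\Omega_{1/\sqrt n}$, and the two targets are at Hausdorff distance at least $\omega(n^{-1/2})$. No estimate can be at distance less than half of this from both.

By Le Cam's two-point argument, the sum of the two error probabilities is at least half the squared Hellinger affinity of the two product measures. Since $\sqrt{1+x}\ge1+x/2-x^2/2$ for $x\ge-1$, this is at least

$$\tfrac12\big(1-Es^2/(2n)\big)^{2n}\to\tfrac12e^{-Es^2}.$$

*Part 2.* In this model $\mu(\theta)=\int_0^\theta f$. Let

$$x_j=\frac1{(j+3)!},\qquad A=\{0,x_1,x_2,\dots\},\qquad b_j(\theta)=\Big(1-\frac{2|\theta-x_j|}{x_j}\Big)_+.$$

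The functions $b_j$ have disjoint supports. For a sequence $\tau$ with $0\le\tau_j\le x_{j+1}$, define

$$\rho_\tau(\theta)=\tfrac12\operatorname{dist}(\theta,A)+\sum_j\tau_jb_j(\theta),\qquad f_\tau=-\rho_\tau'.$$

Then $|f_\tau|\le1/2+2/5<1$, and $\mu=-\rho_\tau$. Write $\tau^{(j)}=(\tau_1,\dots,\tau_j,0,0,\dots)$.

We choose increasing $n_j$, and $\tau_j=j/\sqrt{n_j}$, by induction. Under $\tau^{(j-1)}$, the point $x_j$ belongs to $\Omega$. By consistency, the event $\{\operatorname{dist}(x_j,\tilde\Omega_n)>x_j/4\}$ has probability tending to zero.

Now change the $j$th coordinate from 0 to $j/\sqrt n$. This changes $f$ by at most $2j/(x_j\sqrt n)$. The likelihood ratio for $n$ observations then has second moment at most $\exp(4j^2/x_j^2)$, which does not depend on $n$. By the Cauchy–Schwarz inequality, the probability of the event still tends to zero. We may therefore take $n_j$ so large that

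$$P_{\tau^{(j)}}\{\operatorname{dist}(x_j,\tilde\Omega_{n_j})>x_j/4\}\le1/j,\qquad\tau_j\le x_{j+1},$$

and, for $j\ge2$,

$$\tau_j\le\tau_{j-1},\qquad 2\tau_j/x_j\le1/(j\sqrt{n_{j-1}}).$$

Let $\tau$ be the resulting sequence. All its terms are positive, so $\Omega=\{0\}$ under $f_\tau$. We have $\|f_\tau-f_{\tau^{(j)}}\|_\infty\le1/(j\sqrt{n_j})$. By Pinsker's inequality, the laws of $n_j$ observations under $\tau$ and $\tau^{(j)}$ differ by at most $1/(2j)$ in total variation. Hence

$$P_\tau\{d_H(\tilde\Omega_{n_j},\Omega)\ge3x_j/4\}\ge1-3/(2j). \tag{C.5}$$

It remains to bound $\omega$. Let $\theta\ge2x_{j+1}$.

- If $|\theta-x_i|\le x_i/4$ for some $i\le j$, then $\rho_\tau(\theta)\ge\tau_i/2\ge\tau_j/2$.
- Otherwise $\operatorname{dist}(\theta,A)\ge x_{j+1}\ge\tau_j$, and again $\rho_\tau(\theta)\ge\tau_j/2$.

For $j>2M$ we have $M/\sqrt{n_j}<\tau_j/2$, and therefore

$$\omega(M/\sqrt{n_j})\le2x_{j+1}=2x_j/(j+4).$$

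Together with (C.5), this proves the claim. □

## APPENDIX D: PROOFS FOR SECTION 5

**D.1. Proof of Corollary 5.1.** For a false candidate, $\rho$ is bounded away from zero. By (2.2), its integrated likelihood is $O_p(e^{-cn})$ for some $c>0$.

For a true candidate, the integrated likelihood is $O_p(1)$ by (2.2). Its reciprocal is $O_p(n^{d/2})$ by (B.4) and (B.5). When $d_s=0$, the same bounds hold with $F=1$.

The polynomial prior weights cannot offset an exponential factor, so w.p.a.1 no false candidate is selected. If two true candidates differ in $p_s-d_s$, the posterior odds of the one with the smaller value are $O_p(n^{d/2-\alpha})$. This proves the first claim.

For the second, take $\Theta=[-2,2]^d$, uniform priors, and $m(X,\theta)=X+\mu(\theta)$ with $X\sim N(0,I_2)$. With $\mathbf 1=(1,\dots,1)^T$, let

$$\mu_1(\theta)=\tfrac12-\|\theta-\mathbf 1\|,\qquad\mu_2(\theta)=-\|\theta-\mathbf 1\|.$$

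Every candidate that sets a coordinate to zero is false. The unique true candidate with the largest $p_s-d_s$ uses both inequalities. It has $F(t)\asymp t^d$, so its integrated likelihood is $O_p(n^{-d/2})$ by (2.2) and (B.2).

The candidate that uses only $\mu_1$ has $F(0)>0$. By (B.4), the reciprocal of its integrated likelihood is $O_p(1)$. The posterior odds of the former candidate against the latter are thus $O_p(n^{\alpha-d/2})$, which tends to zero when $\alpha<d/2$. □
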